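# Stability of the positive mass theorem for Cauchy developments of time-symmetric initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what a small ADM mass says about the spacetime that develops from time-symmetric, uniformly asymptotically flat initial data. We assume the dominant and strong energy conditions, so vacuum developments are included. We assume no symmetry, no interior curvature bound and no foliation, and we allow singularities. We prove that most observers released from rest maximize proper time, and see an almost Minkowskian metric, until just before their lives in the development of a fixed bounded region end. We then prove that, as the mass tends to zero, time separations, causal relations and volumes of causal diamonds converge to those of Minkowski space on every past domain in which these observers survive.

## 1. Introduction

By the Positive Mass Theorem [SY1, W], an asymptotically flat three-manifold with nonnegative scalar curvature and zero ADM mass is Euclidean space. Regarded as time-symmetric initial data, it develops into Minkowski space. The stability problem asks how much of this remains true when the mass is only small.

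Much is known about the initial slice. Lee and Sormani conjectured intrinsic flat convergence to Euclidean space and proved it in rotational symmetry [LS]. Huang, Lee and Sormani treated graphical hypersurfaces [HLS] (see also [HLP]). The drawstrings of Kazaras and Xu disprove the general conjecture, because a small mass does not prevent shortcuts [KX]. Dong and Song proved convergence after the removal of a set with small boundary area [DS], and Wang and Zhang extended this to all dimensions [WZ]. Bryden, Khuri and Sormani studied spherically symmetric data that are not time-symmetric [BKS].

These results concern one instant of time. The theorem of Christodoulou and Klainerman [CK] and its successors (see [Sh]) describe the whole development, but require smallness in norms that the mass does not control. Indeed, data of arbitrarily small mass may contain black holes. Sakovich and Sormani proposed the following, which we state informally.

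**Conjecture 1.1** ([SS, Conjecture 6.29 and the discussion after it]). *The future developments of uniformly asymptotically flat, time-symmetric initial data sets whose masses tend to zero converge, in a weak sense, to the future half of Minkowski space.*

We study this question for the following class.

**Definition 1.2.** For $r_0,\gamma>0$ and $\alpha\in(\frac12,1)$, let $\mathcal S(r_0,\gamma,\alpha)$ consist of the smooth globally hyperbolic spacetimes $(N^4,\mathbf g)$ with the following properties.

1. The dominant energy condition holds, and $\mathrm{Ric}(X,X)\ge0$ for all timelike $X$.
2. There is a connected, oriented, totally geodesic spacelike Cauchy hypersurface $(M,g)$. It is complete, has integrable scalar curvature, and has finitely many ends.
3. One distinguished end has coordinates $y$ in which
$$|\partial^l(g_{ab}-\delta_{ab})|\le\gamma|y|^{-\alpha-l}\qquad(|y|\ge r_0,\ l\le4).$$
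The other ends satisfy such bounds with arbitrary constants.

The *mass* $m$ is the ADM mass of the distinguished end.

Let $\ell$ be the time separation of $N$, and let $\tau=\sup_{p\in M}\ell(p,\cdot)$ be the cosmological time on $J^+(M)$. Let $\Omega(R)$ be $M$ with the part $|y|\ge R$ of the distinguished end removed. Its future development is
$$N(R)=\{z\in J^+(M):J^-(z)\cap M\subset\Omega(R)\}.$$
For $p\in M$ let $\gamma_p$ be the future unit speed normal geodesic. Its *lifetime* $L_R(p)$ is the proper time for which it exists and remains in $N(R)$.

When $m$ is small, Dong and Song provide an almost isometric chart $x:E\to Y\subset\mathbb R^3$ on a region $E\subset M$, where $\mathbb R^3\setminus Y$ has small volume and small boundary area (Section 2.1). It defines Gaussian coordinates
$$\Psi(t,x(p))=\gamma_p(t).$$
We write $\mathbf g_0$ and $\ell_0$ for the metric and time separation of Minkowski space. Our first theorem has no further hypothesis on the development.

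**Theorem 1.3.** *Given $r_0,\gamma,\alpha$, $R>r_0$ and $T,\epsilon>0$, there is $\delta>0$ with the following property. If $N\in\mathcal S(r_0,\gamma,\alpha)$ has mass less than $\delta$, then for all $p\in E\cap\Omega(R)$ outside a set of volume less than $\epsilon$, and all $0\le t\le\min\{L_R(p),T\}-\epsilon$,*
$$\tau(\gamma_p(t))=t,\qquad\int_0^t\big(|\mathrm{Hess}\,\tau|^2+\mathrm{Ric}(\gamma_p',\gamma_p')\big)<\epsilon,\qquad|\Psi^*\mathbf g-\mathbf g_0|(t,x(p))<\epsilon .$$

Thus, for most observers, Gaussian coordinates do not break down before the spacetime does. This alone does not identify a limit, since the exceptional set might carry shortcuts, as it does in [KX]. Our second theorem rules them out.

**Definition 1.4.** A *past domain* is a relatively open set $D\subset\{t\ge0\}$ in Minkowski space that contains $J^-(Z)\cap\{t\ge0\}$ for each $Z\in D$. Given a sequence $N_j$, the observers *survive in $D$* if for each compact $D'\subset D$ there is an $R$ such that
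$$\big|\{(t,x_j(p))\in D':p\in E_j,\ L_R(p)\le t\}\big|\to0 .$$

**Theorem 1.5.** *Let $N_j\in\mathcal S(r_0,\gamma,\alpha)$ have masses tending to zero, and suppose that the observers survive in a past domain $D$. Then there are Borel sets $D_j\subset D$, with $|D'\setminus D_j|\to0$ for each compact $D'\subset D$, on which $\Psi_j$ is defined and injective, $\tau\circ\Psi_j=t$, and $\Psi_j^*\mathbf g_j-\mathbf g_0\to0$ uniformly.*

*Moreover, let $Z_j,Z_j'\in D_j$ converge to $Z,Z'\in D\cap\{t>0\}$, and put $z_j=\Psi_j(Z_j)$, $z_j'=\Psi_j(Z_j')$. Then:*

1. $\ell(z_j,z_j')\to\ell_0(Z,Z')$;
2. *if $Z'\notin J^+(Z)$, then $z_j'\notin J^+(z_j)$ for large $j$;*
3. $\mathrm{Vol}\big(J^+(z_j)\cap J^-(z_j')\big)\to\mathrm{Vol}\big(J^+(Z)\cap J^-(Z')\big)$.

The quantities in (1)–(3) are computed in all of $N_j$, with nothing removed. Curves may pass through drawstrings, wells and wormholes, and they gain nothing by doing so. The conclusion is a measured Lorentzian Gromov–Hausdorff convergence, in the spirit of [MS, BSa].

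For $D=\{t\ge0\}$, Theorem 1.5 reduces Conjecture 1.1, in this sense of convergence, to the survival of the observers. Some such hypothesis is needed: Minkowski space with the causal future of a point of $\{t>0\}$ removed belongs to our class. For maximal developments, survival is a form of weak cosmic censorship, since rescaling makes the mass small without removing a naked singularity. It allows black holes, and holds for Schwarzschild spacetimes with $m\to0$. We do not prove survival in general. Nor do we claim convergence of the null distance used in [SS].

Section 2 contains background. In Section 3 we construct barriers for $\tau$. The main one comes from solving Jang's equation on an arbitrary later Cauchy surface and propagating the solution backwards along geodesics. Section 4 compares this barrier with $\tau$ and proves Theorem 1.3. The comparison of two distance-like functions is modelled on the Lorentzian splitting theorem [Es, Ga, BGMOS]; for almost splitting under sectional curvature bounds see [GG]. In Section 5 we show that boosted time functions are almost linear, and in Section 6 we prove Theorem 1.5. The Appendix contains the mean value inequality on which Section 5 rests.

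## 2. Background

We write $\langle\xi\rangle=\sqrt{1+|\xi|^2}$ and $V(\xi)=\xi/\langle\xi\rangle$. The symbol $\nabla$ denotes the gradient along a spacelike hypersurface. From now on $N_j\in\mathcal S(r_0,\gamma,\alpha)$ is a sequence with masses tending to zero. We often omit $j$. Constants $C,c$ are independent of $j$.

### 2.1. Almost Euclidean charts

The Gauss equation and the dominant energy condition give $R_g\ge0$.

**Theorem 2.1** ([DS, Proposition 3.5]). *There are $\omega_j\to0$, closed regions $E_j\subset M_j$ with smooth compact boundary containing the far part of the distinguished end, and diffeomorphisms $x_j:E_j\to Y_j\subset\mathbb R^3$, such that $\mathbb R^3\setminus Y_j$ is bounded and*
$$|x_j^*\delta-g_j|\le\omega_j,\qquad\mathrm{Area}(\partial Y_j)\le\omega_j .$$
*The components of $x_j$ are harmonic functions asymptotic to those of $y$. They are defined on the exterior region of the end and satisfy Neumann conditions on its minimal boundary.*

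We take $\omega_j>0$ and normalize $x$ by a translation so that, for a fixed $R_0$,
$$|x-y|\le C|y|^{1-\alpha}\ \text{ for }|y|\ge R_0,\qquad|x|\le C\ \text{ on the rest of }E.\tag{2.1}$$
To see that this is possible, use weighted Schauder estimates to find harmonic functions $\tilde y^i$ on $|y|\ge R_0$ with $|\tilde y-y|\le C|y|^{1-\alpha}$. The difference $x^i-\tilde y^i$ tends to a constant, which we subtract. The barrier $|y|^{-1/2}$ and the maximum principle then give
$$\sup_{|y|=R_0}|x^i|\le\sup_{|y|=4R_0}|x^i|\le C+\tfrac12\sup_{|y|=R_0}|x^i|,$$
and (2.1) follows.

We identify $E$ with $Y$. Given $R$, we fix $R_1$ with $x(E\cap\Omega(R))\subset B_{R_1}$. By the isoperimetric inequality there are smooth cutoffs $0\le\vartheta\le1$, supported in the interior of $E$, with
$$\int_{\mathbb R^3}\big(|\nabla\vartheta|+1-\vartheta\big)\le C\omega_j .$$
Call $p\in E$ *regular* if $\mathrm{Area}(\partial Y\cap B_r(x(p)))\le\sqrt{\omega_j}\,r^2$ for all $r\le1$. By Vitali's covering lemma, the other points of $E$ have volume at most $C\sqrt{\omega_j}$.

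### 2.2. Review of Lorentzian distance functions

For a function $u$ on $N$ put $X_u=-\operatorname{grad}u$. We often use the symmetry $X_u(u')=X_{u'}(u)$. This quantity is at least $1$ when both fields are future unit timelike.

Suppose that $u$ is smooth and $X_u$ is future unit timelike. Let $S$ be a spacelike hypersurface with metric $g_S$, future normal $\nu$ and second fundamental form $k$. Then $X_u=\langle\nabla u\rangle\nu-\nabla u$ along $S$. Since $\mathrm{Hess}\,u$ annihilates $X_u$, its trace can be computed on $TS$ with the metric $g_S+du^2$. This gives
$$\operatorname{div}X_u=-\langle\nabla u\rangle\,\mathcal J_S(u),\qquad\mathcal J_S(u):=\operatorname{div}_SV-\operatorname{tr}k+k(V,V),\quad V=V(\nabla u).\tag{2.2}$$
Here $\mathcal J_S$ is Jang's operator. On $M$ it is the minimal surface operator.

Now let $S$ be a smooth spacelike Cauchy hypersurface, and let $\varphi:S\to[-\infty,\infty)$ be continuous, and smooth where finite. The *future extension* of $\varphi$ is
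$$u(z)=\max\{\varphi(p)+\ell(p,z):p\in S\cap J^-(z)\},\qquad z\in J^+(S).$$
A maximizing $p$ is a *foot* of $z$. The following facts are standard comparison geometry; see [Es, TG, Mc, BGMOS].

**Lemma 2.2.**

(a) *The function $u$ is continuous, and $u(z')\ge u(z)+\ell(z,z')$ for $z'\in J^+(z)$. Where finite, it is smooth near $S$ and locally semiconvex, and $X_u$ is future unit timelike almost everywhere.*

(b) *If $\mathcal J_S(\varphi)\ge0$ at the feet, then $\operatorname{div}X_u\le0$ as a distribution. Also $u$ has smooth lower support functions $\tilde u$ with unit gradient and $\operatorname{div}X_{\tilde u}\le\eta$ at the contact point, for any $\eta>0$.*

(c) *Suppose $\varphi$ is finite. Almost every $z$ has a unique foot $p$ and lies, before the cut time, on the geodesic from $p$ with velocity $\langle\nabla\varphi\rangle\nu-\nabla\varphi$. In these coordinates*
$$d\mathrm{Vol}=\langle\nabla\varphi\rangle J(p,t)\,dt\,dp,\qquad J(p,0)=1,\qquad(\log J)''=-|\mathrm{Hess}\,u|^2-\mathrm{Ric}(X_u,X_u).\tag{2.3}$$
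*We set $J=0$ from the cut time on. If $\mathcal J_S(\varphi)(p)\ge0$, then $J(p,\cdot)$ is nonincreasing.*

We recall the reasons. A foot of $z\notin S$ lies in $I^-(z)$, because $\ell$ grows like a square root at the light cone. Semiconvexity is therefore inherited from $\ell$. Replacing $\varphi$ by $\varphi-\eta\,d(p,\cdot)^2$ removes focal points and gives the support functions. Raychaudhuri's equation gives their expansion and (2.3). Finally, the operators $\operatorname{div}(X_u/|X_u|)$ and $\mathcal J_S$ are, up to sign, degenerate elliptic and in divergence form. So the inequalities pass from almost every point to distributions by mollification and Fatou's lemma.

The time-reversed statements also hold. Similarly, if $K$ is compact, then $\rho=-\ell(\cdot,K)$ is locally semiconcave where negative, and $\operatorname{div}X_\rho\ge-3/|\rho|$ there. By (2.2), for each event $z$ the function $u=\ell(\cdot,z)|_M$ satisfies
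$$\operatorname{div}V(\nabla u)\ge-\frac3{u\langle\nabla u\rangle}\quad\text{weakly on }\{u>0\}.\tag{2.4}$$

Spacetime integrals are always taken within $J^+(M)$. Let $\phi\ge0$ be Lipschitz with compact support in $J^+(M)$. In the situation of (b) with $S=M$ and $\varphi$ finite, (2.3) gives
$$-\int X_u(\phi)\le\int_M\phi\,\langle\nabla\varphi\rangle.\tag{2.5}$$
If instead $X$ is future unit timelike with $\operatorname{div}X\ge-h$ near the support of $\phi$, then
$$-\int X(\phi)\ge\int_M\phi-\int h\phi.\tag{2.6}$$
For (2.6), test with $\phi\min\{\tau/\eta,1\}$, use $X(\tau)\ge1$, and let $\eta\to0$.

### 2.3. Jang's equation

**Theorem 2.3** ([SY2, Lemma 3 and Proposition 4], [Ei]). *Let $S$ be a smooth spacelike Cauchy hypersurface of $N$ obtained by deforming a compact part of $\Omega(R)$. For each $\sigma>0$ there is a smooth solution of $\mathcal J_S(f_\sigma)=\sigma f_\sigma$ tending to zero at infinity.*

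*Suppose the $f_\sigma$ are bounded below independently of $\sigma$. Then along a sequence $\sigma\to0$ they converge to a continuous $f:S\to(-\infty,\infty]$ that tends to zero at infinity and is a smooth solution of $\mathcal J_S(f)=0$ where finite. There are $R'\ge R$ and $C$, depending only on $R,r_0,\gamma,\alpha$, with*
$$|\partial^lf|\le C|y|^{-1/2-l}\qquad(|y|\ge R',\ l\le3).\tag{2.7}$$
*The metric $\bar g=g_S+df^2$ on $\{f<\infty\}$ is complete, has mass $m$ in the distinguished end, and satisfies*
$$R_{\bar g}\ge|h-k|^2+2|q|^2-2\operatorname{div}q,\tag{2.8}$$
*where $h=\nabla^2f/\langle\nabla f\rangle$ and $q=(h-k)(V(\nabla f),\cdot)$.*

## 3. Existence of Barriers

### 3.1. Lower barriers

Fix $R$, $T$ and $a\ge0$, and put $\Lambda=a(R_1+2)+T+10$. We extend the linear functions $\xi\cdot x$ to subsolutions that are very negative on most of $M\setminus E$. This is needed because $M\setminus E$ may have arbitrarily large volume.

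**Lemma 3.1.** *There are smooth functions $\varphi^\xi$ on $M_j$, for $|\xi|\le a$, such that, uniformly in $\xi$:*

(a) *$\mathcal J_M(\varphi^\xi)\ge0$ on $\Omega(R)$, $|\varphi^\xi|\le\Lambda$, and $|\varphi^\xi-\varphi^{\xi'}|\le C|\xi-\xi'|$;*

(b) *$\|\varphi^\xi-\xi\cdot x\|_{W^{1,1}(E\cap\Omega(R))}\to0$;*

(c) *$\int_{\{\varphi^\xi>1-\Lambda\}\setminus E}\langle\nabla\varphi^\xi\rangle\to0$.*

*Proof.* Let $\phi=\zeta(x)(\Lambda+\xi\cdot x)\ge0$, where the cutoff $\zeta$ equals $1$ on $B_{R_1+1}$ and is supported in $B_{R_1+2}$. Let $\eta:\mathbb R^3\to[0,1]$ be smooth with zero set $\overline B_{R_1}$. Consider
$$\mathcal E(w)=\int_M\langle\nabla w\rangle-1+\tfrac12(\omega_j+1-\vartheta)w^2+\tfrac12\omega_j^{-1/2}\vartheta\eta\,(w-\phi)^2$$
and its Euler–Lagrange equation
$$\operatorname{div}V(\nabla w)=(\omega_j+1-\vartheta)w+\omega_j^{-1/2}\vartheta\eta\,(w-\phi).$$
The right side is strictly increasing in $w$, and large coordinate spheres are mean convex. So the equation is solvable with zero boundary values on the regions bounded by such spheres, as in [SY2, Lemma 3]. By comparison, the solutions lie in $[0,2\Lambda]$, increase with the region, and are Lipschitz in $\xi$ with constant $R_1+2$. By interior gradient estimates [Sp] they converge to a smooth solution $w$ with $\mathcal E(w)\le\mathcal E(\vartheta\phi)$. Then $\varphi^\xi=w-\Lambda$ satisfies (a).

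We have $\mathcal E(\vartheta\phi)=\int_{\mathbb R^3}(\langle\nabla\phi\rangle-1)+o(1)$. In particular $\vartheta(w-\phi)\to0$ in $L^1_{\rm loc}$ outside $\overline B_{R_1}$. Since $V(\nabla\phi)$ is constant on $B_{R_1+1}$, integration by parts gives $\int\vartheta\,V(\nabla\phi)\cdot\nabla(w-\phi)\to0$. Hence
$$\int\vartheta\big[\langle\nabla w\rangle-\langle\nabla\phi\rangle-V(\nabla\phi)\cdot\nabla(w-\phi)\big]+\int_M(1-\vartheta)\big[\langle\nabla w\rangle-1+\tfrac12w^2\big]\le o(1).$$
Both brackets are nonnegative, and the second gives (c). The first is at least $c\min\{|\nabla(w-\phi)|^2,|\nabla(w-\phi)|\}$. Together with the second and the Poincaré inequality for $\vartheta(w-\phi)$, it gives (b). ∎

Let $u^\xi$ be the future extension of $\varphi^\xi$, restricted to $N(R)$. Choose $\omega_j'\to0$ slowly, and let $A_j$ be the set of regular points of $E\cap\Omega(R)$ at which $|\varphi^\xi-\xi\cdot x|\le\omega_j'$ for all $|\xi|\le a$. Then $\mathrm{Vol}(E\cap\Omega(R)\setminus A_j)\to0$.

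If $\tau(z)\le T+2$ and $u^\xi(z)\ge-aR_1-2$, then every $u^\xi$-foot of $z$ lies in $P^\xi=\{\varphi^\xi>1-\Lambda\}\cap\Omega(R)$. By the lemma,
$$\int_{P^\xi}\langle\nabla\varphi^\xi\rangle\le C,\qquad\int_{P^\xi\setminus A_j}\langle\nabla\varphi^\xi\rangle\to0.\tag{3.1}$$

### 3.2. An upper barrier

The next proposition is the only place where the dominant energy condition is used away from $M$.

**Proposition 3.2.** *Let $K_j\subset N_j(R)$ be any compact sets. There are continuous functions $v=v_j$ with values in $(-\infty,\infty]$, defined on $M$ and near $J^-(K_j)$, such that:*

(a) *$v(z')\ge v(z)+\ell(z,z')$ for $z'\in J^+(z)$, and $v\ge\tau$ on $J^+(M)$;*

(b) *where finite, $v$ is locally semiconcave, $X_v$ is future unit timelike, and $\operatorname{div}X_v\ge0$;*

(c) *$v\to0$ in measure on $E\cap\Omega(R)$.*

*Proof.* **Step 1: a Cauchy surface above $K$.** By [BS] there is a Cauchy temporal function $t_M$ with $M=\{t_M=0\}$. For $z\in K$ choose $z'\in I^+(z)\cap N(R)$, and a Cauchy temporal function $t'$ on the globally hyperbolic spacetime $I^-(z')$. It tends to $+\infty$ along timelike curves ending on $\partial I^-(z')$. By monotonicity, it therefore tends to $+\infty$ at that boundary.

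A suitable nonincreasing function of $t'$ thus extends by zero to a smooth, bounded, nonnegative function on $N$ that is positive at $z$ and nonincreasing along future causal curves. A finite sum $\phi$ of such functions is positive on $K$. For a large constant $\kappa$,
$$S=\{t_M=\kappa\phi\}\subset J^+(M)$$
is a smooth spacelike Cauchy hypersurface. It is a compact deformation of $M$ within $\Omega(R)$, and $K\subset I^-(S)$.

**Step 2: Jang's equation on $S$.** Suppose $f_\sigma-\tau$ has a negative minimum on $S$. At the minimum point, Lemma 2.2(b) and (2.2) give $\sigma f_\sigma=\mathcal J_S(f_\sigma)\ge0$. Hence $f_\sigma\ge-\max_S\tau$ everywhere, and Theorem 2.3 provides $f=f_j$. We claim that
$$f_j\to0\quad\text{in }C^1_{\rm loc}(\{|y|>R'\}).\tag{3.2}$$

Consider the component of $(\{f<\infty\},\bar g)$ containing the distinguished end. It is complete and spin. By (2.8) and the Lichnerowicz formula, compactly supported spinors satisfy
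$$\int|\mathcal D\psi|^2\ge\int\tfrac12|\nabla\psi|^2+\tfrac14|h-k|^2|\psi|^2 .$$
This coercivity suffices for Witten's argument on a complete manifold [W, BC]. The flux of $q$ at the distinguished end vanishes by (2.7). We obtain a harmonic spinor, asymptotic there to a unit constant spinor, with
$$\int|\nabla\psi|^2+|h-k|^2|\psi|^2\le Cm .$$
The Sobolev inequality on $\{|y|>R'\}$ shows that $|\psi|\to1$ there in measure. On that region $k=0$. So any $C^2_{\rm loc}$ subsequential limit of $(g_j,f_j)$ there has $\nabla^2f=0$, and then $f=0$ by (2.7). This proves (3.2).

**Step 3: the barrier.** Let $v$ be the past extension of $f$:
$$v(z)=\min\{f(z')-\ell(z,z'):z'\in S\cap J^+(z)\}.$$
Lemma 2.2 gives (b) and the first part of (a). With (2.2) it also gives $\operatorname{div}V(\nabla v)\le0$ weakly on $M\cap\{v<\infty\}$.

Outside a compact subset of $\Omega(R)$ we have $v=f$ on $M$. Testing with $(-\eta-v)_+$ for $\eta>0$ therefore shows that $v\ge0$ on $M$. Hence $v\ge\tau$.

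Finally, take a cutoff $\zeta$ that equals $1$ on $\Omega(R'')$ and vanishes outside $\Omega(2R'')$, with $R''>R'$ arbitrary. Testing with $\vartheta\zeta(1-v)_+$ and using (3.2),
$$\int_{\{v<1\}}\vartheta\zeta\frac{|\nabla v|^2}{\langle\nabla v\rangle}\le\int|\nabla\vartheta|+\int|\nabla\zeta||\nabla f|\to0 .$$
By (2.1), $\nabla(\vartheta\min\{v,1\})\to0$ in $L^1_{\rm loc}(\mathbb R^3)$. Since $v\to0$ on a fixed annulus, the Poincaré inequality gives (c). ∎

## 4. Proof of Theorem 1.3

It suffices to treat a sequence $N_j$ with masses tending to zero. Put $t_p=\min\{L_R(p),T\}-\epsilon$, and consider the points $p\in E\cap\Omega(R)$ with $t_p\ge0$. Choose a compact $K\subset N(R)$ containing $\gamma_p(t_p+\epsilon/2)$ for all such $p$ outside a set of volume $1/j$.

Let $\rho=-\ell(\cdot,K)$. Let $v$ be given by Proposition 3.2, and let $u=u^0$ be given by Section 3.1 with $a=0$. The *excess* $e=v-\tau\ge0$ satisfies
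$$\operatorname{grad}e=X_\tau-X_v,\qquad X_v(e)\le0\le X_\tau(e).$$

Choose smooth monotone functions with values in $[0,1]$ as follows:

- $\psi_1$ equals $1$ below $-\epsilon/4$ and $0$ above $-\epsilon/8$;
- $\psi_2$ equals $0$ below $-2$ and $1$ above $-1$;
- $\psi_3$ equals $1$ below $T$ and $0$ above $T+1$.

Then $\chi=\psi_1(\rho)\psi_2(u)\psi_3(\tau)$ has compact support in $N(R)$.

Let $U=N(R)\cap\{u>-2,\ \tau<T+2\}$. Integrating along the geodesics of $u$ and using (3.1),
$$\mathrm{Vol}(U)\le\int_UX_u(\tau)\le C.\tag{4.1}$$
Now apply (2.5) for $\tau$ to the test function $\psi_1(\rho)\psi_2(u)\psi_3(\tau-1)$. Together with (4.1) this gives
$$\int_{\{\tau\le T+1\}}|\psi_1'|\psi_2\,X_\tau(\rho)\le C.\tag{4.2}$$

Fix $\eta>0$. Let $F=(1-e/\eta)_+$ and $G=\int_0^e(1-s/\eta)_+\,ds$, so that $0\le G\le\eta$. Since $X_v(F)\ge0$, inequality (2.6) applied to $F\chi$ gives $-\int FX_v(\chi)\ge\int_MF\chi$. Therefore
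$$-\int FX_\tau(\chi)\ge\int_MF\chi-\int\mathbf g(\operatorname{grad}G,\operatorname{grad}\chi).\tag{4.3}$$

The last integral is $I_1+I_2+I_3$, where
$$I_1=\int|\psi_1'|\psi_2\psi_3\,X_\rho G,\qquad I_2=-\int\psi_1\psi_2'\psi_3\,X_uG,\qquad I_3=\int\psi_1\psi_2|\psi_3'|\,X_\tau G.$$
We estimate these by applying, respectively,

- (2.6) for $X_\rho$ to $|\psi_1'|\psi_2\psi_3G$,
- (2.5) for $u$ to $\psi_1\psi_2'\psi_3G$,
- (2.5) for $\tau$ to $\psi_1\psi_2|\psi_3'|(\eta-G)$.

Along future causal directions $\psi_1$ and $\psi_3$ decrease and $\psi_2$ increases. Dropping the terms of favorable sign, we find
$$I_1\le C\eta\Big(\mathrm{Vol}(U)+\int|\psi_1'|\psi_2|\psi_3'|X_\rho(\tau)\Big),$$
$$I_2\le C\eta\big(1+\mathrm{Vol}(U)\big),\qquad I_3\le C\eta\int_UX_\tau(u).$$
By (4.1) and (4.2), each is at most $C\eta$, with $C$ independent of $\eta$.

Now write the left side of (4.3) in the coordinates (2.3) for $\tau$. Along each $\gamma_p$ the product $FJ$ is nonincreasing. Integration by parts in $t$ yields
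$$\int_M\int_0^\infty\chi(\gamma_p(t))\;d(-FJ)\;dp\le C\eta .$$
For the points $p$ under consideration, outside a set of vanishing volume, we have $\chi(\gamma_p(t))=1$ up to the smaller of $t_p+\epsilon/4$ and the cut time. Also $F(p)\to1$ in measure, by Proposition 3.2(c). As $\eta$ is arbitrary,
$$J(p,t_p+\epsilon/4)\to1\quad\text{in measure}.$$

In particular the cut time exceeds $t_p+\epsilon/4$ for most $p$. The function $\log J$ is concave, with zero value and derivative at $t=0$. So (2.3) gives
$$\int_0^{t_p}\big(|\mathrm{Hess}\,\tau|^2+\mathrm{Ric}(\gamma_p',\gamma_p')\big)=-(\log J)'(t_p)\le-\frac4\epsilon\log J(p,t_p+\epsilon/4)\to0$$
in measure. Finally, $\Psi^*\mathbf g=-dt^2+g_t$ with $\partial_tg_t=-2\,\mathrm{Hess}\,\tau$. The metric estimate follows from the Cauchy–Schwarz inequality and Theorem 2.1. ∎

## 5. Geometric Estimates in Cones

Fix $a>0$. With $u^\xi$ and $A_j$ as in Section 3.1, let $\bar u$ be the average of $u^\xi$ over the sphere $|\xi|=a$. The Minkowski counterpart of $u^\xi$ at $Z=(t,x)$ is
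$$H_Z(\xi)=t\langle\xi\rangle+\xi\cdot x .$$

Consider events $z_j\in N_j(R)$ with $\tau(z_j)\le T$. By Theorem 7.1 in the Appendix, a subsequence of the functions $\ell(\cdot,z_j)|_{E_j}$ converges in $L^1(\mathbb R^3)$ to some $\lambda$. When $\lambda\not\equiv0$ we put
$$H(\xi)=\operatorname*{ess\,sup}_{\{\lambda>0\}}\big(\lambda(x)+\xi\cdot x\big).\tag{5.1}$$

**Lemma 5.1.** *Suppose also that $z_j\in J^+(p_j)$ with $p_j\in A_j$, and that $(\ell(p_j,z_j),x(p_j))\to Z=(t,x_*)$. Then $\liminf\bar u(z_j)\ge\langle a\rangle t$.*

*If $\bar u(z_j)\to\langle a\rangle t$, then $u^\xi(z_j)\to H_Z(\xi)$ for $|\xi|=a$. If in addition $t>0$, then every subsequential limit has $H=H_Z$ on $|\xi|\le a$.*

*Proof.* By Lemma 3.1(a) we may assume that $u^\xi(z_j)$ converges uniformly in $\xi$ to a continuous function $\tilde H$. Since $p_j\in A_j$, we have $\tilde H(\xi)\ge t+\xi\cdot x_*$. This settles the case $t=0$.

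If $t>0$, Theorem 7.1(a) gives $H(\xi)\ge t+\xi\cdot x_*$, and Lemma 3.1(b) gives $\tilde H\ge H$. By Theorem 7.1(b),
$$\operatorname*{avg}_{|\xi|=a}\tilde H\ge\operatorname*{avg}_{|\xi|=a}H\ge\langle a\rangle H(0)\ge\langle a\rangle t.$$
If equality holds throughout, then $\tilde H=H$ on the sphere, and $H=H_{(t,x')}$ on the ball for some $x'$. The inequality $H(\xi)\ge t+\xi\cdot x_*$ near $\xi=0$ forces $x'=x_*$. ∎

On $I^+(A_j)\cap N(R)$ define
$$s=\sup_{p\in A_j}\ell(p,\cdot),\qquad Q=\bar u-\langle a\rangle s .$$
Lemma 5.1 and the definition of $A_j$ show that, uniformly,
$$Q\ge-o(1)\ \text{ on }\{\tau\le T\},\qquad|Q|\le o(1)\ \text{ on }A_j.\tag{5.2}$$
Heuristically, $Q$ is a nonnegative subsolution of the wave equation with zero Cauchy data, so it should vanish. We now prove this.

Take $x_0\in\mathbb R^3$ and finitely many vectors $\xi_i$ of length $a$ whose convex hull contains $0$ in its interior. Put
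$$b=\max_i\,(u^{\xi_i}-\xi_i\cdot x_0),\qquad\beta(t,x)=(1+\langle a\rangle)t+\max_i\,\xi_i\cdot(x-x_0).$$
The Minkowski counterpart of $\tau+b$ is $\beta$. Let $\mathcal C(c)=\{t\ge0,\ \beta\le c\}$, a compact cone.

**Proposition 5.2.** *Under the hypotheses of Theorem 1.5, suppose $c_1>0$ and $\mathcal C(c_1)\subset D$. Choose $\kappa>0$ such that $D'=\mathcal C(c_1)+[0,2\kappa]\partial_t$ lies in $D$. Take $R$ from Definition 1.4 for $D'$, and let $T=c_1+1$. Then:*

(a) *$u^\xi(\Psi_j(Z))\to H_Z(\xi)$ in measure on $\mathcal C(c_1)$, for $|\xi|=a$;*

(b) *for each $c<c_1$, the volume of $\big(I^+(A_j)\cap N(R)\cap\{\tau+b\le c\}\big)\setminus\Psi_j(D'_j)$ tends to zero, where $D'_j\subset D'$ are sets on which $\Psi_j^*\mathbf g_j-\mathbf g_0\to0$ uniformly.*

*Proof.* We argue in finitely many steps. Statement (a) is vacuous on $\mathcal C(0)$. Assume it on $\mathcal C(c_0)$, and let $c'=\min\{c_0+\kappa,c_1\}$. We prove (a) and (b) with $c'$ in place of $c_1$. Put
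$$w=(c'-\tau-b)_+,\qquad\mathcal V=I^+(A_j)\cap N(R)\cap\{w>0\}.$$
On $\mathcal V$ we have $b\ge-o(1)$, so $\tau\le T$. We also have $u^\xi\ge-aR_1-o(1)$. Thus (3.1) applies to the feet of points of $\mathcal V$.

Along a normal geodesic, $\tau+b$ grows at rate at least $2$. By the inductive assumption, most normal geodesics therefore leave $\{w>0\}$ within time $\kappa$ after their coordinates leave $\mathcal C(c_0)$. Those starting outside $\mathcal C(c_0)$ leave within time $\kappa$ of starting.

By survival and Theorem 1.3, there is consequently a set $A_j'\subset A_j\cap\{w>0\}$, whose complement in that set has vanishing volume, with the following property. The geodesics from $A'_j$ satisfy the conclusions of Theorem 1.3, with errors $o(1)$, until they leave $\{w>0\}$. Let $\mathcal T\subset\mathcal V$ be the union of these segments. On $\mathcal T$ we have $s=\tau$, so the gradients of $s$ and $\tau$ agree almost everywhere there.

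**First inequality.** Along a geodesic of $u^\xi$, the function $w^2/2$ decreases at rate $w(X_\tau u^\xi+X_bu^\xi)$. Use (2.3), the bound $J\le1$, Lemma 3.1(b) and (3.1), and average over $\xi$:
$$\int_{\mathcal V}w\,(X_\tau\bar u+X_b\bar u)\le\frac{\langle a\rangle}2\int_{A_j'}w^2+o(1).\tag{5.3}$$

**Second inequality.** We claim that
$$\int_{\mathcal V}w\,X_b\bar u\ge\langle a\rangle\int_{\mathcal V}w\,X_bs-o(1).\tag{5.4}$$
Partition $\mathcal V$ according to the least index $i$ attaining the maximum in $b$. Along a geodesic of $u^{\xi_i}$, each difference $u^{\xi_{i'}}-u^{\xi_i}$ is nondecreasing. So $i$ is the selected index on an initial segment of this geodesic. The weight $wJ$, extended by zero after that segment, is nonincreasing.

If the foot lies in $A_j$, the geodesic lies in $I^+(A_j)$. Integration by parts and (5.2) then give $\int wJ\,dQ\ge-o(1)$. On the remaining geodesics, $\bar u$ and $s$ are nondecreasing and $0\le s\le T$ within $\mathcal V$. By (3.1) their total contribution to $\int wX_bQ$ is at least $-o(1)$. This proves (5.4).

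**Third inequality.** Let primes denote derivatives along $\gamma_p$, for $p\in A_j'$, and integrate until $w$ vanishes. Since $\bar u'=Q'+\langle a\rangle$ and $w'=-(1+b')$,
$$\int w\,(\bar u'+\langle a\rangle b')\,dt=\frac{\langle a\rangle}2w(p)^2-w(p)Q(p)+\int Q\,d(\tau+b).$$
The integrand on the left is nonnegative, $Q$ is bounded, and $J\ge1-o(1)$. Hence
$$\int_{\mathcal T}w\,(X_\tau\bar u+\langle a\rangle X_bs)\ge\frac{\langle a\rangle}2\int_{A_j'}w^2+\int_{A_j'}\int Q\,d(\tau+b)\,dp-o(1).\tag{5.5}$$

**Conclusion.** Combine (5.3)–(5.5), using $X_\tau\bar u\ge1$ and $X_bs\ge0$ on $\mathcal V\setminus\mathcal T$. The result is
$$\int_{\mathcal V\setminus\mathcal T}w+\int_{A_j'}\int Q\,d(\tau+b)\,dp\le o(1).$$
By (5.2), both terms tend to zero. The first gives (b).

For the second, pass to a subsequence. For almost every $(x,h)$ with $\beta(0,x)<h<c'$, we have $Q\to0$ at the point $\Psi_j(t_j,x)$ where $\tau+b=h$. Apply Lemma 5.1 to these points. Any limit $t$ of the $t_j$ satisfies $\beta(t,x)=h$, which determines $t$. Moreover $u^\xi(\Psi_j(t_j,x))\to H_{(t,x)}(\xi)$. Since $u^\xi\circ\Psi_j$ is monotone in $t$, statement (a) follows on $\mathcal C(c')$. ∎

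## 6. Proof of Theorem 1.5

Write $\lambda_Z(x)=\ell_0((0,x),Z)$. We first prove two statements of convergence in measure, so we may pass to subsequences freely. By survival and Theorem 1.3, the assertions about $\Psi_j$, $\tau\circ\Psi_j$ and $\Psi_j^*\mathbf g_j$ hold on sets that exhaust $D$ in measure. We restrict $\Psi_j$ to these sets.

**Step 1: distances to the initial slice.** Let $Z_0\in D$. For each large integer $a$ we can choose the $\xi_i$ so that the cone $\mathcal C(c_1)$ with apex $Z_0$ lies in $D$. It contains $J^-(Z_0)\cap\{t\ge0\}$.

Apply Proposition 5.2 for these $a$ and a countable dense set of $Z_0$, and take a diagonal subsequence. For almost every $Z\in D$, the events $\Psi_j(Z)$ then satisfy the equality case of Lemma 5.1 for all large $a$. So every subsequential limit has $H=H_Z$ on all of $\mathbb R^3$. By Theorem 7.1(c),
$$\ell(\cdot,\Psi_j(Z))\to\lambda_Z\quad\text{in }L^1(\mathbb R^3),\tag{6.1}$$
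and the gradients converge in measure on $\{\lambda_Z>0\}$.

**Step 2: the upper bound.** Suppose that $\ell(\cdot,z_j)\to\lambda_Z$ and $\ell(\cdot,z_j')\to\lambda_{Z'}$ in $L^1$, where $t(Z)>0$, and that $z_j'\in J^+(z_j)$. The reverse triangle inequality gives
$$\lambda_Z+\limsup\ell(z_j,z_j')\le\lambda_{Z'}\quad\text{on }\{\lambda_Z>0\}.$$
So the ball $\{\lambda_Z>0\}$ lies in the ball $\{\lambda_{Z'}>0\}$, which means that $Z'\in J^+(Z)$. The infimum of $\lambda_{Z'}-\lambda_Z$ over the first ball is $\ell_0(Z,Z')$, as one sees by extending the segment from $Z'$ through $Z$. Hence
$$\limsup\ell(z_j,z_j')\le\ell_0(Z,Z').\tag{6.2}$$

**Step 3: the lower bound.** Fix $Z'$ as in Step 1, in the interior of one of the cones, such that the convergence in Proposition 5.2(a) holds at $Z'$. Put $z_j'=\Psi_j(Z')$ and $l_j=\ell(\cdot,z_j')|_M$. For $\sigma>0$ let
$$S_j=I^+(A_j)\cap\{\ell(\cdot,z_j')>\sigma\}.$$

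Almost every $p\in A_j\cap\{l_j>0\}$ is joined to $z_j'$ by a unique maximizing geodesic, and these geodesics are disjoint except at $z_j'$. By Lorentzian volume comparison, their volume element at distance $h$ from $z_j'$ is at least $(h/l_j)^3\langle\nabla l_j\rangle\,dh\,dp$. Equality holds in Minkowski space. Step 1 and Fatou's lemma give
$$\liminf\mathrm{Vol}(S_j)\ge\big|\{t>0,\ \ell_0(\cdot,Z')>\sigma\}\big|.$$

On $S_j$ we have $\tau+b\le\beta(Z')+o(1)$. By Proposition 5.2(b), $S_j$ lies in $\Psi_j(D'_j)$ up to vanishing volume. By Step 2 its preimage lies in $\{\ell_0(\cdot,Z')>\sigma\}$ up to vanishing measure. The volume inequality shows that the preimage fills this set up to vanishing measure. As $\sigma$ is arbitrary,
$$\ell(\Psi_j\,\cdot,\Psi_j\,\cdot)\to\ell_0\quad\text{locally in measure on }D\times D.\tag{6.3}$$

**Step 4: the sets $D_j$.** For the original sequence, (6.1) holds locally in measure in $Z$, and (6.3) holds. By Fubini's theorem, Chebyshev's inequality and a diagonal argument, we can choose $D_j$ exhausting $D$ in measure with the following property. Whenever $Z_j\in D_j$ converge to $Z\in D$ and $z_j=\Psi_j(Z_j)$, we have $\ell(\cdot,z_j)\to\lambda_Z$ in $L^1$, and
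$$\ell(z_j,\Psi_j\,\cdot)\to\ell_0(Z,\cdot),\qquad\ell(\Psi_j\,\cdot,z_j)\to\ell_0(\cdot,Z)$$
locally in measure on $D$.

Step 2 now gives conclusion (2) and the upper bound in (1). If $Z'\in I^+(Z)$, the lower bound follows from
$$\ell(z_j,z_j')\ge\ell(z_j,\Psi_j(W))+\ell(\Psi_j(W),z_j'),$$
applied to generic points $W$ near the midpoint of $Z$ and $Z'$.

For (3), pass to a subsequence as in Step 1. Choose generic points $W\in I^-(Z)\cap\{t>0\}$ and $W'\in I^+(Z')\cap D$, and a cone containing $W'$ in its interior. By (2) we may assume $Z'\in J^+(Z)$. By (1) and the choice of $D_j$, the diamond $J^+(z_j)\cap J^-(z_j')$ lies in $I^+(\Psi_j(W))\cap I^-(\Psi_j(W'))$ for large $j$ along a further subsequence. It therefore lies in $I^+(A_j)\cap\{\tau+b\le\beta(W')+o(1)\}$.

By Proposition 5.2(b), the diamond is contained in $\Psi_j(D'\cap D_j)$ up to vanishing volume. By (1) and (2), the indicator function of its preimage converges in measure to that of $J^+(Z)\cap J^-(Z')$. This proves (3). ∎

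## 7. Appendix

The following theorem uses only (2.4) and Theorem 2.1.

**Theorem 7.1.** *Let $z_j\in N_j(R)$ satisfy $\tau(z_j)\le T$. Regard $u_j=\ell(\cdot,z_j)|_{E_j}$ as a function on $\mathbb R^3$ that vanishes off $Y_j$. Then a subsequence converges in $L^1$ to a function $\lambda$. With $H$ defined by (5.1), the following hold.*

(a) *If $p_j$ are regular, $x(p_j)\to x_*$ and $u_j(p_j)\to t>0$, then*
$$|\{\lambda\ge t-r\}\cap B_r(x_*)|\ge cr^3\qquad\text{for }0<r<\min\{1,t/2\},$$
*where $c>0$ is universal.*

(b) *If $\lambda\not\equiv0$, then $\operatorname{avg}_{|\xi|=a}H\ge\langle a\rangle H(0)$ for each $a>0$. Equality implies that $H=H_Z$ on $|\xi|\le a$ for some $Z$.*

(c) *If $H=H_Z$ on $\mathbb R^3$, then $\lambda=\lambda_Z$, and $\nabla u_j\to\nabla\lambda_Z$ in measure on $\{\lambda_Z>0\}$.*

*Proof.* Write $u=u_j$. In Euclidean terms, (2.4) says that for Lipschitz $w\ge0$ on $Y$, supported in $\{u>0\}$,
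$$\int_YV(\nabla u)\cdot\nabla w\le\int_Y\frac{3w}{u\langle\nabla u\rangle}+C\int_{\partial Y}w+C\omega_j\int_Y\Big(|\nabla w|+\frac wu\Big).\tag{7.1}$$
We have $0\le u\le T$, and $u$ vanishes outside $B_{R_1}$. Taking $w=(u-\sigma)_+$ bounds this function in $BV(\mathbb R^3)$ for each $\sigma>0$. Compactness follows.

**(a)** This is De Giorgi's density argument. Put $t_j=u(p_j)$ and
$$w_r=\big(\min\{u,t_j\}-t_j+r-|x-x(p_j)|\big)_+,\qquad\mu(r)=\int_Yw_r.$$
Then $\mu'=|\{w_r>0\}\cap Y|$. On $\{w_r>0\}$ we have $w_r\le r\le u$ and $V(\nabla u)\cdot\nabla w_r\ge|\nabla w_r|-C$.

By (7.1) and the regularity of $p_j$, the total variation of $w_r1_Y$ is at most $C(\mu'+\sqrt{\omega_j}\,r^3)$. The Sobolev and Hölder inequalities give
$$\mu^{3/4}\le C(\mu'+\sqrt{\omega_j}\,r^3).$$
The point $p_j$ is interior to $E$, and $u$ has a smooth lower support function there. So $\mu\ge c_0r^4$ for very small $r$, with $c_0$ universal. For small $c$ and large $j$, the differential inequality prevents $\mu$ from falling to $cr^4$. Thus
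$$|\{u>t_j-r\}\cap B_r(x(p_j))|\ge\mu(r)/r\ge cr^3,$$
and (a) follows in the limit.

**(b)** The function $H$ is finite and convex. Let $\xi$ be a point at which it is twice differentiable, and put
$$x_0=\nabla H(\xi),\qquad B=\nabla^2H(\xi),\qquad l=H(\xi)-\xi\cdot x_0,\qquad\mathfrak a=(I+\xi\otimes\xi)^{-1}.$$
Up to a null set, the points at which $\lambda+\xi\cdot x$ almost attains $H(\xi)$ are close to $x_0$. In particular $l\ge0$. If $l>0$, we claim that
$$\operatorname{tr}\big(\mathfrak a\,(B+\eta I)^{-1}\big)\le3/l\qquad\text{for all }\eta>0.\tag{7.2}$$

Let
$$\phi(x)=l-\xi\cdot(x-x_0)-\tfrac12(B+\eta I)^{-1}(x-x_0,x-x_0).$$
On $\{\lambda>0\}$ we have $\lambda(x)\le H(\xi')-\xi'\cdot x$ for all $\xi'$. Taking $\xi'=\xi+(B+\eta I)^{-1}(x-x_0)$ shows that $\lambda\le\phi-c|x-x_0|^2$ almost everywhere on a small ball $B_r(x_0)$. On the other hand, $\{\lambda>\phi-\kappa\}\cap B_{r/2}(x_0)$ has positive measure for every $\kappa>0$.

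Suppose (7.2) fails. After shrinking $r$, for all small $\kappa$,
$$\operatorname{div}V(\nabla\phi)\le-\frac3{(\phi-\kappa)\langle\nabla\phi\rangle}-c\quad\text{on }B_r(x_0).\tag{7.3}$$
Let $w=\min\{(u-\phi+\kappa)_+,2\kappa\}$, and let $\zeta$ be a cutoff in $B_r(x_0)$ that equals $1$ on $B_{r/2}(x_0)$. For small $\kappa$, we have $w\to0$ in $L^1$ on the support of $\nabla\zeta$, and the measure of $\{w=2\kappa\}\cap B_r(x_0)$ tends to zero.

Put $d=|\langle\nabla u\rangle^{-1}-\langle\nabla\phi\rangle^{-1}|$. For the unit vectors $n_\xi=(-\xi,1)/\langle\xi\rangle$ one has
$$(V(\xi)-V(\xi'))\cdot(\xi-\xi')=\tfrac12(\langle\xi\rangle+\langle\xi'\rangle)\,|n_\xi-n_{\xi'}|^2.\tag{7.4}$$
Test (7.1) and (7.3) with $\zeta w$ and subtract. Since $u>\phi-\kappa$ where $w>0$, we get
$$\int\zeta d^2\le\int\zeta\,(Cwd-cw)+o(1).$$
Young's inequality and $w\le2\kappa$ give $c\int\zeta w\le C\kappa\int\zeta w+o(1)$, with constants independent of $\kappa$. For small $\kappa$ this forces $\int\zeta w\to0$, a contradiction. So (7.2) holds.

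Let $\eta\to0$ and apply the inequality between arithmetic and harmonic means. We obtain $\operatorname{tr}(\mathfrak a^{-1}B)\ge3l$, with equality only if $B=l\mathfrak a$. Both statements are trivial when $l=0$, because $B\ge0$.

Now $\mathfrak a$ is the metric of the unit hyperboloid in the coordinates $\xi$, and the Hessian of $H$ in this metric is $B+(\xi\cdot\nabla H)\mathfrak a$. We have therefore shown that
$$\Delta_{\mathfrak a}H\ge3H\quad\text{almost everywhere},$$
with equality only where $\mathrm{Hess}_{\mathfrak a}H=H\mathfrak a$. Since $H$ is convex, the inequality also holds for distributions.

The function $\langle\xi\rangle$ is a positive radial solution of $\Delta_{\mathfrak a}H=3H$. Green's identity gives the mean value inequality, with equality only if $\Delta_{\mathfrak a}H=3H$ on $|\xi|<a$. In that case $H$ is smooth there and $\mathrm{Hess}_{\mathfrak a}H=H\mathfrak a$. The solutions of this equation are exactly the functions $H_Z$.

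**(c)** Taking the infimum over $\xi$ in $\lambda(x)\le H_Z(\xi)-\xi\cdot x$ gives $\lambda\le\lambda_Z$.

Let $x_*$ be a Lebesgue point of $\lambda$ with $\lambda_Z(x_*)>0$, and put $\xi=-\nabla\lambda_Z(x_*)$. The function $\lambda_Z$ is strictly concave on its support, and $H(\xi)=H_Z(\xi)$. So there are sets of positive measure arbitrarily close to $x_*$ on which $\lambda$ is arbitrarily close to $\lambda_Z(x_*)$. A diagonal choice gives regular points $p_j$ with $x(p_j)\to x_*$ and $u_j(p_j)\to\lambda_Z(x_*)$. By (a), $\lambda(x_*)\ge\lambda_Z(x_*)$. Hence $\lambda=\lambda_Z$.

Finally, test (7.1) with $\zeta\min\{(u-\lambda_Z+\kappa)_+,2\kappa\}$, where $\zeta$ is a cutoff supported in $\{\lambda_Z>0\}$. Since $\lambda_Z$ is smooth there,
$$\limsup_j\int_{\{|u-\lambda_Z|<\kappa\}}\zeta\,\big(V(\nabla u)-V(\nabla\lambda_Z)\big)\cdot(\nabla u-\nabla\lambda_Z)\le C\kappa .$$
As $\kappa$ is arbitrary, (7.4) gives convergence of the gradients in measure. ∎

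## References

[BC] R. Bartnik and P. Chruściel, *Boundary value problems for Dirac-type equations, with applications*, arXiv:math/0307278.

[BS] A. Bernal and M. Sánchez, *Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions*, Lett. Math. Phys. 77 (2006).

[BGMOS] M. Braun, N. Gigli, R. McCann, A. Ohanyan and C. Sämann, *An elliptic proof of the splitting theorems from Lorentzian geometry*, arXiv:2410.12632.

[BSa] M. Braun and C. Sämann, *Gromov's reconstruction theorem and measured Gromov–Hausdorff convergence in Lorentzian geometry*, arXiv:2506.10852.

[BKS] E. Bryden, M. Khuri and C. Sormani, *Stability of the spacetime positive mass theorem in spherical symmetry*, arXiv:1906.11352.

[CK] D. Christodoulou and S. Klainerman, *The Global Nonlinear Stability of the Minkowski Space*, Princeton University Press, 1993.

[DS] C. Dong and A. Song, *Stability of Euclidean 3-space for the positive mass theorem*, Invent. Math. 239 (2025); arXiv:2302.07414.

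[Ei] M. Eichmair, *The Jang equation reduction of the spacetime positive energy theorem in dimensions less than eight*, Comm. Math. Phys. 319 (2013).

[Es] J.-H. Eschenburg, *The splitting theorem for space-times with strong energy condition*, J. Differential Geom. 27 (1988).

[Ga] G. Galloway, *The Lorentzian splitting theorem without the completeness assumption*, J. Differential Geom. 29 (1989).

[GG] N. Gigli, M. Graf, R. McCann, A. Ohanyan, E. Woolgar and M. Zanardini, *Almost-splitting of spacetimes under timelike sectional curvature bounds*, arXiv:2610.10051.

[HLP] L.-H. Huang, D. Lee and R. Perales, *Intrinsic flat convergence of points and applications to stability of the positive mass theorem*, arXiv:2010.07885.

[HLS] L.-H. Huang, D. Lee and C. Sormani, *Intrinsic flat stability of the positive mass theorem for graphical hypersurfaces of Euclidean space*, arXiv:1408.4319.

[KX] D. Kazaras and K. Xu, *Codimension 2 drawstrings with scalar curvature lower bounds*, arXiv:2501.09149.

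[LS] D. Lee and C. Sormani, *Stability of the positive mass theorem for rotationally symmetric Riemannian manifolds*, arXiv:1104.2657.

[Mc] R. McCann, *Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity*, Camb. J. Math. 8 (2020).

[MS] E. Minguzzi and S. Suhr, *Lorentzian metric spaces and their Gromov–Hausdorff convergence*, Lett. Math. Phys. 114 (2024).

[SS] A. Sakovich and C. Sormani, *Introducing various notions of distances between space-times*, arXiv:2410.16800.

[SY1] R. Schoen and S.-T. Yau, *On the proof of the positive mass conjecture in general relativity*, Comm. Math. Phys. 65 (1979).

[SY2] R. Schoen and S.-T. Yau, *Proof of the positive mass theorem II*, Comm. Math. Phys. 79 (1981).

[Sh] D. Shen, *The stability of Minkowski spacetime*, arXiv:2605.26506.

[Sp] J. Spruck, *Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\mathbb R$*, Pure Appl. Math. Q. 3 (2007).

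[TG] J.-H. Treude and J. Grant, *Volume comparison for hypersurfaces in Lorentzian manifolds and singularity theorems*, Ann. Global Anal. Geom. 43 (2013).

[WZ] G. Wang and Y. Zhang, *Stability of the Riemannian positive mass theorem in all dimensions*, arXiv:2609.01540.

[W] E. Witten, *A new proof of the positive energy theorem*, Comm. Math. Phys. 80 (1981).
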